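\documentclass[pra,twocolumn,aps]{revtex4-1}
\usepackage{amsmath}
\usepackage{bm}

\begin{document}
\title{Condensate fraction of Bose-Fermi mixtures beyond the single-polaron limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the expansion of the ground-state condensate fraction of a Bose-Fermi mixture in the boson concentration $x$, for any coupling and mass ratio at which the bosons form a stable gas of Fermi polarons. In three dimensions, $n_0/n_{\rm B}=Z[1-Ax^{1/2}+bx-ACx^{3/2}\ln x+O(x^{3/2})]$, where $Z$ is the polaron weight. We obtain $A$ and $C$ in closed form from the polaron-polaron scattering length and the number of fermions in the dressing cloud. A term $x\ln x$, allowed by power counting, is shown to cancel. In two dimensions, $n_0/n_{\rm B}$ is $Z$ times the condensate fraction of an ordinary Bose gas, plus a Landau-damping term whose coefficient we also determine. The derivation uses effective field theory and no expansion in the boson-fermion interaction.
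\end{abstract}

\maketitle

Mixtures of bosons and fermions near a Feshbach resonance allow one to follow how a Bose condensate is destroyed by boson-fermion (BF) pairing~\cite{Pow05,Fra10,Lud11,Ber13}. For the condensed phase, Guidini {\em et al.}~\cite{Gui15} found with a T-matrix approximation and Monte Carlo simulations that the condensate fraction $n_0/n_{\rm B}$ hardly depends on the concentration $x=n_{\rm B}/n_{\rm F}$. They also argued that for $x\to0$ it tends to the quasiparticle weight $Z$ of the Fermi polaron. This picture was later supported by an experiment on a Na-K mixture~\cite{Dud23}, and T-matrix calculations show a similarly weak dependence on $x$ in two dimensions~\cite{Pis25,Chi26}.

The argument for the limit rests on the momentum distribution of one impurity. It does not control the thermodynamic limit at finite boson density, and it does not say how $Z$ is approached. Controlled analytic results at finite $x$ are perturbative in the BF interaction~\cite{Viv02}, while other treatments use Gaussian, ladder, or variational approximations~\cite{Zhe20,She24,Fos26}. For a one-component Bose gas, by contrast, the structure of the low-density expansion of $n_0/n_{\rm B}$ is well understood~\cite{Bra01,Tan08}.

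Here, we derive this expansion for the mixture at arbitrary BF coupling. We obtain all nonanalytic terms through $x^{3/2}\ln x$ in three dimensions [Eq.~(\ref{main})] and the first power correction in two dimensions [Eq.~(\ref{main2})]. We adapt the effective field theory of Refs.~\cite{Bra97,Bra01} to include the gapless Fermi sea, which makes the interaction between bosons retarded. As in those works, the results are exact order by order in a low-energy expansion. They are not a mathematical proof that the condensed phase exists.

{\em Model and low-energy theory} -
We consider bosons of mass $m_{\rm B}$ and spin-polarized fermions of mass $m_{\rm F}$ at zero temperature, in $d=3$ or $2$ dimensions ($\hbar=1$). The BF and boson-boson interactions are short ranged, and the fermions do not interact with each other. The thermodynamic limit is taken first, and then $x\to0$ at fixed interactions. We work at fixed $\mu_{\rm F}=k_{\rm F}^2/2m_{\rm F}$ and return to fixed $n_{\rm F}$ at the end. The Fermi velocity is $v_{\rm F}$, and the density of states is $\nu=m_{\rm F}k_{\rm F}/2\pi^2$ for $d=3$ and $\nu=m_{\rm F}/2\pi$ for $d=2$.

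Two assumptions define the phase that we study.

(i) A single boson forms a polaron of energy $E_{\rm pol}+\epsilon_k$ at small $k$, with $\epsilon_k=k^2/2m$, finite effective mass $m$, and weight $Z>0$ at $k=0$. Any other branch, such as the molecule, starts a finite energy above $E_{\rm pol}$.

(ii) Polarons form no bound clusters, and their scattering length $a$ at fixed $\mu_{\rm F}$ is finite and positive.

Besides $Z$ and $a$, the nonanalytic terms will contain only $\Delta N=-\partial E_{\rm pol}/\partial\mu_{\rm F}$, the number of fermions in the dressing cloud.

We eliminate all modes except slow polarons, described by a field $\phi$, and fermions near the Fermi surface~\cite{Sha94}. By (i), the resulting vertices can be expanded in the polaron momenta and frequencies. Because of recoil, a slow polaron exchanges only small momenta with the Fermi sea, so the leading BF vertex is $\lambda|\phi|^2\delta n_{\rm F}$. A static uniform $\delta n_{\rm F}$ must reproduce the shift of $E_{\rm pol}$. This fixes $\lambda=-\Delta N/\nu$ at any coupling, as usual in Landau theory~\cite{Bru08,Yu12}.

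At second order in $\lambda$, the remaining fermions mediate the interaction $-\lambda^2\nu+W(q,\omega)$ at imaginary frequency $i\omega$. With $u=|\omega|/v_{\rm F}q$, the small-$q$ Lindhard function gives
\begin{equation}
W=\lambda^2\nu\times
\begin{cases}
u\arctan(1/u), & d=3,\\
u/\sqrt{1+u^2}, & d=2.
\end{cases}
\label{W}
\end{equation}
For $u\ll1$ this is the Landau-damping kernel $W=\gamma|\omega|/q$, where
\begin{equation}
\gamma=\frac{\pi^3\Delta N^2}{k_{\rm F}^2}\ \ (d=3),\qquad
\gamma=\frac{2\pi\Delta N^2}{k_{\rm F}}\ \ (d=2).
\label{gamma}
\end{equation}
We merge the static part $-\lambda^2\nu$ with the direct interaction into one constant $g$. The action is then $S_0+S_W+\dots$, with
\begin{eqnarray}
S_0&=&\int\! d\tau\, d{\bf r}\left[\phi^*\hat s\,\phi+\frac g2|\phi|^4\right],\label{S0}\\
S_W&=&\frac12\int\!\frac{d{\bf q}\,d\omega}{(2\pi)^{d+1}}\,W(q,\omega)\,|\rho({\bf q},\omega)|^2 .
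\end{eqnarray}
Here $\rho=|\phi|^2$, $\hat s=\partial_\tau+\hat\epsilon-\mu$, $\hat\epsilon=-\nabla^2/2m$, and $\mu=\mu_{\rm B}-E_{\rm pol}$. The kernel $W$ vanishes on a static field. Power-law cutoff dependence is absorbed into the parameters, as in dimensional regularization. They then take their physical values, with $g=4\pi a/m$ for $d=3$.

The bare boson field has the expansion
\begin{equation}
\psi_{\rm B}=\sqrt Z\,\left(\phi+z_1\nabla^2\phi+z_2|\phi|^2\phi+\dots\right),
\label{op}
\end{equation}
whose prefactor is fixed by the residue of the one-boson Green's function. Gauge invariance lets $\mu_{\rm B}$ enter the action only through $\partial_\tau-\mu$. Field redefinitions remove this combination from all terms but the first one in Eq.~(\ref{S0}). Differentiating the grand potential with respect to $\mu_{\rm B}$ then gives $n_{\rm B}=\langle|\phi|^2\rangle$, with no factor $Z$. Since $n_0=|\langle\psi_{\rm B}\rangle|^2$,
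\begin{equation}
\frac{n_0}{n_{\rm B}}=Z\left[1-\frac{D}{n_{\rm B}}+2z_2n_{\rm B}+\dots\right],
\label{master}
\end{equation}
where $D=\langle|\phi|^2\rangle-|\langle\phi\rangle|^2$ is the depletion of the polaron gas. In correction terms we may set $\mu=gn_{\rm B}$.

{\em Power-counting method} -
The small parameter is $\delta=k_\xi/k_{\rm F}$, with $k_\xi=\sqrt{m\mu}$. It scales as $x^{1/2}$, up to a logarithm for $d=2$. Momenta count as $\delta$, while frequencies and $|\phi|^2$ count as $\delta^2$. Relative to the tree level of $S_0$, the contributions have the following orders.

(a) Each boson loop costs $k_\xi^d/n_{\rm B}$. This is of order $\delta$ for $d=3$ and $1/|\ln x|$ for $d=2$. Each insertion of $W$ costs $\delta$ and requires a loop.

(b) Local corrections to Eqs.~(\ref{S0}) and (\ref{op}) have two more gradients or one more factor $|\phi|^2$, and cost $\delta^2$. The next BF vertex couples the two currents and has one more gradient. It enters either squared or through the density-current response, which is proportional to $\omega/q$, so it also costs $\delta^2$. The same holds for the $u^2$ term of Eq.~(\ref{W}) and for vertices with additional factors $\delta n_{\rm F}$.

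(c) Consider a fermion loop with $N\ge3$ legs of nonzero momentum. (Legs attached to the uniform condensate only shift $\mu_{\rm F}$ by $O(\delta^2)$.) Its static part is analytic at small momenta and belongs to (b). In the remainder, the integrals over the fermion energy and frequency leave one external frequency times $N-1$ factors $[i\Omega-{\bf v}_{\rm F}\!\cdot{\bf Q}+O(Q^2)]^{-1}$. Here $\Omega$ and ${\bf Q}$ are partial sums of the external variables. Each factor is at most of order $\delta^{-2}$. Two of them contain independent momenta, and angular averaging reduces each of these to $\delta^{-1}$, up to logarithms. The remainder is therefore $O(\delta^{6-2N})$. Multiplied by $|\phi|^{2N}$ and compared with $g|\phi|^4$, it costs $\delta^2$. Two independent momenta also require two boson loops. Such terms thus start at $\delta^4$ for $d=3$ and at $\delta^2$ for $d=2$.

(d) A line $W$ can also carry a frequency $\omega\sim v_{\rm F}q\gg\mu$. The boson density response can then be expanded in $1/\omega^2$. The first term is fixed by the $f$-sum rule. In any state it is proportional to the boson number, plus the source term if a source for $\phi$ is added. It only renormalizes $E_{\rm pol}$ and $Z$. The next term is of order $\delta^{d+1}$.

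The expansion is infrared finite. In density and phase variables every vertex contains derivatives of the phase, and its equal-time fluctuation $\int d{\bf k}/k$ converges at small $k$~\cite{Pop83}. The bounded density coupling $W$ does not change this.

For $d=3$, each diagram is therefore a pure power of $\delta$ unless it has a logarithmic ultraviolet divergence. Such a divergence is cut off at $k\sim k_{\rm F}$ and gives a factor
\begin{equation}
L=\ln(1/\delta)=-\tfrac12\ln x+O(1).
\end{equation}
It multiplies a local operator, so it can occur only at even order in $\delta$. At order $\delta^2$ the candidates are the one-loop diagrams with one $W$ and the two-loop diagrams of $S_0$. All logarithms at order $\delta^3$ follow by inserting these divergences into a one-loop diagram.

{\em Logarithmic terms in three dimensions} -
We first treat the diagrams with one $W$. We replace $\phi$ by $\phi+\eta$, where $\eta$ has momenta $q\gg k_\xi$ and the quadratic Lagrangian
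\begin{equation}
\eta^*(\hat s+2g|\phi|^2)\eta+\frac g2(\phi^2\eta^{*2}+{\rm c.c.}).
\label{eta}
\end{equation}
We must average $S_W$ with $\rho$ replaced by $\phi^*\eta+\phi\eta^*$. The other contraction contains $\langle\eta^*\eta\rangle$, which is ultraviolet finite.

Let an external leg have momentum ${\bf k}$ and eigenvalue $s$ of $\hat s$. The adjacent $\eta$ propagator is $(\alpha-i\omega)^{-1}$, where $\alpha=\epsilon_q(1+t)+s$ and $t=2{\bf k}\cdot{\bf q}/q^2$. For $|\alpha|\ll v_{\rm F}q$, Eq.~(\ref{W}) gives
\begin{equation}
\int\!\frac{d\omega}{2\pi}\frac{W(q,\omega)}{\alpha-i\omega}
=\frac{\gamma}{\pi q}\left[\alpha\ln\frac{v_{\rm F}q}{\epsilon_q}-F(\alpha)\right],
\end{equation}
with $F(\alpha)=\alpha\ln(\alpha/\epsilon_q)$. The first term is the $f$-sum contribution of (d). The second gives a correction $-(\gamma/\pi)\int d{\bf q}\,M/[(2\pi)^3q]$ to the Lagrangian. By partial fractions, the terms of $M$ with no insertion, one normal insertion, and one anomalous insertion from Eq.~(\ref{eta}) are
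\begin{eqnarray}
M_0&=&\phi^*\phi\,F(\alpha),\nonumber\\
M_{\rm N}&=&2g|\phi|^2\,\phi_1^*\phi_3\,\frac{F(\alpha_1)-F(\alpha_3)}{\alpha_1-\alpha_3},\\
M_{\rm A}&=&-\frac g2\,\phi^2\,\phi_1^*\phi_2^*\,\frac{F(\alpha_1)+F(\bar\alpha_2)}{\alpha_1+\bar\alpha_2}+{\rm c.c.}\nonumber
\end{eqnarray}
The subscripts label the legs attached to $W$, and the bar means ${\bf q}\to-{\bf q}$.

The logarithm comes from the part of $M$ proportional to $1/\epsilon_q$. Its coefficient is multiplied by $-\kappa$, where
\begin{equation}
\kappa=\frac\gamma\pi\int_{k_\xi}^{k_{\rm F}}\!\frac{d{\bf q}}{(2\pi)^3}\frac1{q\epsilon_q}=\frac{m\Delta N^2}{k_{\rm F}^2}\,L .
\label{kappa}
\end{equation}
We expand $F/\epsilon_q=y+y^2/2-y^3/6+y^4/12+\dots$ with $y=t+s/\epsilon_q$. The angular averages are $\langle t_it_j\rangle=2{\bf k}_i\!\cdot{\bf k}_j/3m\epsilon_q$ and $\langle t^4\rangle=16\epsilon_k^2/5\epsilon_q^2$. The coefficients of $1/\epsilon_q$ in $F$ and in the two quotients are then
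\begin{eqnarray}
T_0&=&\frac{s^2}2-\frac23\epsilon_ks+\frac4{15}\epsilon_k^2,\nonumber\\
T_{\rm N}&=&\frac{s_1+s_3}2-\frac{k_1^2+{\bf k}_1\!\cdot{\bf k}_3+k_3^2}{9m},\label{T}\\
T_{\rm A}&=&\frac{s_1+s_2}2+\frac{{\bf k}_1\!\cdot{\bf k}_2}{3m}.\nonumber
\end{eqnarray}

Diagrams with two insertions diverge only through their value at zero external momenta, and those with more insertions converge. It is thus enough to take $\phi$ uniform. With $\sigma=s+g|\phi|^2$, the Bogoliubov density response of Eq.~(\ref{eta}) gives
\begin{equation}
M=\frac{|\phi|^2}2(\epsilon_q+\sigma)\ln\frac{(\epsilon_q+\sigma)(\epsilon_q+\sigma+2g|\phi|^2)}{\epsilon_q^2}.
\end{equation}
The coefficient of $1/\epsilon_q$ is $|\phi|^2(\sigma^2/2-g^2|\phi|^4)$. Its terms of order $g^0$ and $g^1$ agree with Eq.~(\ref{T}), and the new term is $-g^2|\phi|^6/2$.

We now express $\hat s\phi$ through ${\cal E}=\delta S_0/\delta\phi^*=(\hat s+g|\phi|^2)\phi$, and similarly for $\bar{\cal E}=\delta S_0/\delta\phi$. The sum of all logarithmic terms becomes
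\begin{equation}
\delta{\cal L}=-\kappa\left[\frac{\bar{\cal E}{\cal E}}2-\frac{\bar{\cal E}\,\hat\epsilon\phi+{\cal E}\,\hat\epsilon\phi^*}3\right]+{\cal H}' .
\label{dL}
\end{equation}
The Hamiltonian density ${\cal H}'$ consists of a shift $\delta\epsilon_k$ of the dispersion, a shift $\delta g$ of the two-body vertex, and a term $h|\phi|^6$. Let ${\bf K}$ be the total momentum of a pair, ${\bf p}$ and ${\bf p}'$ its relative momenta before and after scattering, and $e=\epsilon_p+\epsilon_{p'}$. After symmetrization in the legs, the $\epsilon_ks$ term of $T_0$ and the gradient terms of $T_{\rm N}$ and $T_{\rm A}$ give, in this order,
\begin{equation*}
-\frac{\delta g}{\kappa g}=\frac{\epsilon_K+2e}3-\frac89\Big(\frac{3\epsilon_K}4+e\Big)-\frac23\Big(\frac{\epsilon_K}2-e\Big).
\end{equation*}
Hence
\begin{equation}
\delta\epsilon_k=-\frac4{15}\kappa\epsilon_k^2,\qquad
\delta g=\kappa g\Big(\frac23\epsilon_K-\frac49e\Big),
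\label{running}
\end{equation}
and $W$ contributes $\kappa g^2$ to $h$.

The bracket in Eq.~(\ref{dL}) is removed by the shift $\phi\to\phi+\kappa({\cal E}/4-\hat\epsilon\phi/3)$. To the order needed, this leaves $\langle\phi\rangle$ unchanged, because $\langle{\cal E}\rangle=0$ by the equation of motion and $\langle\nabla^2\phi\rangle=0$. Landau damping therefore produces no logarithm in $z_2$.

It remains to include the two-loop diagrams of $S_0$. The zero-range two-body problem has no logarithmic divergence once $g$ is expressed through $a$. These diagrams thus add no logarithm to $z_2$ or $\delta g$. They do renormalize $h$, and produce Wu's term $\frac43(4\pi-3\sqrt3)\,ga^3n_{\rm B}^3\ln(n_{\rm B}a^3)$ in the energy density~\cite{Wu59,Bra97}. Altogether,
\begin{equation}
h=\kappa g^2-\frac83(4\pi-3\sqrt3)\,ga^3L .
\label{h}
\end{equation}

{\em Results} -
We start with $d=3$. At order $\delta$, only the one-loop diagram of $S_0$ contributes. It gives the Bogoliubov depletion
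\begin{equation}
D_0=\frac{(m\mu)^{3/2}}{3\pi^2}=\frac83\,n_{\rm B}\sqrt{\frac{n_{\rm B}a^3}\pi}.
\end{equation}
At order $\delta^2$ there is no logarithm, since $z_2$ has none and ${\cal H}'$ causes no depletion at tree level.

For the logarithm at order $\delta^3$, we add ${\cal H}'$ to Bogoliubov theory at fixed $n_{\rm B}$. Let $X_k$ and $Y_k$ be the diagonal and pairing coefficients of the quadratic Hamiltonian. At lowest order $X_k=\epsilon_k+\mu$, $Y_k=\mu$, and $E_k^2=X_k^2-Y_k^2=\epsilon_k(\epsilon_k+2\mu)$. The vertex enters $X_k$ twice with $K=k$ and $p=p'=k/2$. It enters $Y_k$ once with $K=0$, $p=k$, and $p'=0$. The three-body term adds $6hn_{\rm B}^2$ to both. Equation~(\ref{running}) then gives
\begin{eqnarray}
\delta(X_k-Y_k)&=&-\tfrac4{15}\kappa\epsilon_k^2+\tfrac43\kappa\mu\epsilon_k,\nonumber\\
\delta Y_k&=&-\tfrac49\kappa\mu\epsilon_k+6hn_{\rm B}^2 .
\end{eqnarray}
The occupation number $(X_k/E_k-1)/2$ changes by
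\begin{eqnarray}
\delta n_k&=&\frac{\mu}{2E_k^3}\left[\epsilon_k\delta Y_k-\mu\,\delta(X_k-Y_k)\right]\nonumber\\
&=&\frac{\mu\epsilon_k}{2E_k^3}\left[6hn_{\rm B}^2-\frac43\kappa\mu^2-\frac8{45}\kappa\mu\epsilon_k\right].
\end{eqnarray}
The integrals that we need are Euler beta functions:
\begin{equation}
J_j=\!\int\!\frac{d{\bf k}}{(2\pi)^3}\frac{\epsilon_k^{j+1}}{E_k^3}
=\frac{(2m)^{3/2}}{4\pi^2}(2\mu)^{j-\frac12}B(j+1,\tfrac12-j).
\end{equation}
Thus $J_0=3D_0/\mu^2$ and $J_1=-4\mu J_0$. The linear divergence dropped from $J_1$ gives a term analytic in $n_{\rm B}$ and is absorbed into $z_2$. With Eq.~(\ref{h}) we find
\begin{eqnarray}
\frac{\delta D}{D_0}&=&\frac{9hn_{\rm B}^2}\mu-\frac{14}{15}\kappa\mu\nonumber\\
&=&\frac{121}{15}\kappa\mu-24(4\pi-3\sqrt3)\,n_{\rm B}a^3L .
\end{eqnarray}

At fixed $n_{\rm F}$, the chemical potential $\mu_{\rm F}$ shifts by $-\Delta N n_{\rm B}/\nu+O(x^2)$. This changes only the terms of order $x$ and $x^{3/2}$ without logarithms, so we may use $k_{\rm F}=(6\pi^2n_{\rm F})^{1/3}$. Equations~(\ref{master}) and (\ref{kappa}) now give our main result,
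\begin{equation}
\frac{n_0}{n_{\rm B}}=Z\left[1-Ax^{\frac12}+bx-ACx^{\frac32}\ln x+O(x^{\frac32})\right],
\label{main}
\end{equation}
with
\begin{eqnarray}
A&=&\frac{8}{3\sqrt6\,\pi^{3/2}}(k_{\rm F}a)^{3/2}\simeq0.196\,(k_{\rm F}a)^{3/2},\label{A}\\
C&=&\frac{2(4\pi-3\sqrt3)}{\pi^2}(k_{\rm F}a)^3-\frac{121}{45\pi}\,\Delta N^2k_{\rm F}a .\label{C}
\end{eqnarray}
The effective mass has dropped out. The constant $b$ contains $z_2$, which depends on the short-distance structure of two polarons, and we do not compute it. Such a term is present even in a one-component gas~\cite{Tan08}.

Equation~(\ref{main}) shows that the limit proposed in Ref.~\cite{Gui15} holds when the thermodynamic limit is taken first. It also shows that $Z$ is always approached from below with infinite slope, so that independence of $x$ is never exact. The leading deviation is nevertheless small: $A\simeq0.03$ for $k_{\rm F}a=0.3$. The first term of $C$ is the three-body logarithm of an ordinary Bose gas~\cite{Bra01}. The second is due to Landau damping. It has the opposite sign and dominates for $k_{\rm F}a<0.75\,|\Delta N|$.

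Both coefficients can be fixed without measuring the condensate. At fixed $\mu_{\rm F}$ one has $\mu_{\rm B}\simeq E_{\rm pol}+gn_{\rm B}$. Including the shift of $\mu_{\rm F}$ gives the known relation~\cite{Yu12,Lev25}
\begin{equation}
\lim_{x\to0}\left(\frac{\partial\mu_{\rm B}}{\partial n_{\rm B}}\right)_{n_{\rm F}}=\frac{4\pi a}m+\frac{\Delta N^2}\nu .
\end{equation}
Thus $a$ follows from the equation of state and the polaron parameters. At weak coupling, $a\simeq a_{\rm BB}-(m_{\rm B}+m_{\rm F})^2k_{\rm F}a_{\rm BF}^2/(2\pi m_{\rm B}m_{\rm F})$, where $a_{\rm BB}$ and $a_{\rm BF}$ are the vacuum scattering lengths. Assumption (ii) then requires the usual stability condition~\cite{Viv00}.

We turn next to the momentum distribution, which also provides a check. For $k\ll k_{\rm F}$, Eq.~(\ref{op}) gives $n_{\rm B}(k)\simeq Zn_k$. Gaussian fluctuations with $U=g+W(k,\omega)$ yield
\begin{equation}
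n_k=\int\!\frac{d\omega}{2\pi}\,\frac{\epsilon_k+n_{\rm B}U}{\omega^2+\epsilon_k^2+2n_{\rm B}U\epsilon_k}-\frac12 .
\end{equation}
The term of first order in $W$ is
\begin{eqnarray}
n_k^W&=&n_{\rm B}\int\!\frac{d\omega}{2\pi}\,W\,\frac{\omega^2-\epsilon_k^2}{(\omega^2+E_k^2)^2}\nonumber\\
&=&\frac{n_{\rm B}\gamma}{\pi k}\left[\ln\frac{c_dv_{\rm F}k}{E_k}-1+\frac{\mu}{\epsilon_k+2\mu}\right],
\label{nW}
\end{eqnarray}
for $E_k\ll v_{\rm F}k$, with $c_3=1$ and $c_2=2$. For $d=3$ and weak coupling, this agrees with the small-$k$ form of the integrand in Eq.~(36) of Ref.~\cite{Viv02}, once the static part of that expression is moved into $g$.

For $d=3$ and $k_\xi\ll k\ll k_{\rm F}$, the leading terms at the first two orders in $n_{\rm B}$ are
\begin{equation}
\frac{n_{\rm B}(k)}{Zn_{\rm B}}\simeq\frac{\pi^2\Delta N^2}{k_{\rm F}^2k}\left[\ln\frac{2mv_{\rm F}}k-1\right]+\frac{(4\pi a)^2n_{\rm B}}{k^4}.
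\label{nk}
\end{equation}
The first term describes a single polaron at any coupling. The collapse of $n_{\rm B}(k)/x$ onto one curve, observed in Ref.~\cite{Gui15}, must therefore fail below a momentum of order $k_{\rm F}(x/|\ln x|)^{1/3}$.

Cutting off the first term of Eq.~(\ref{nk}) at $k_\xi$ would suggest a correction $x\ln x$ to $n_0/n_{\rm B}$. The correct procedure is to subtract from Eq.~(\ref{nW}) its value at $\mu=0$, which is already contained in $Z$. With $\zeta=2\mu/\epsilon_k$, this leaves
\begin{equation}
\delta D_W=\frac{n_{\rm B}\gamma}{2\pi}\int\!\frac{d{\bf k}}{(2\pi)^d}\,\frac1k\left[\frac \zeta{1+\zeta}-\ln(1+\zeta)\right].
\label{DW}
\end{equation}
The term linear in $\zeta$ cancels in the bracket. The integral therefore converges for $d=3$, which confirms independently that there is no $x\ln x$ term.

Finally, we consider $d=2$. Boson loops now cost no power of $\delta$, so all diagrams of $S_0$ must be kept. Their sum is the condensate fraction $f(n_{\rm B}a^2)$ of a one-component repulsive gas with the same scattering length. To leading order in $1/\ell$, with $\ell=|\ln(n_{\rm B}a^2)|$, this gas has $1-f=1/\ell$ and $m\mu=4\pi n_{\rm B}/\ell$~\cite{Sch71}.

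By (a)--(d), the only terms of order $\delta$ are the diagrams with one $W$. The leading one is Eq.~(\ref{DW}), and further loops cost $1/\ell$ each. Setting $k=2k_\xi z$ and using
\begin{equation*}
\int_0^\infty\! dz\left[\frac1{1+z^2}-\ln\Big(1+\frac1{z^2}\Big)\right]=\frac\pi2-\pi,
\end{equation*}
we find $\delta D_W=-n_{\rm B}\gamma k_\xi/4\pi$. With Eq.~(\ref{gamma}) and $k_{\rm F}^2=4\pi n_{\rm F}$, this gives
\begin{equation}
\frac{n_0}{n_{\rm B}}=Z\left\{f(n_{\rm B}a^2)+\frac{\Delta N^2}2\sqrt{\frac x\ell}\left[1+O\Big(\frac{\ln\ell}\ell\Big)\right]\right\}.
\label{main2}
\end{equation}
The limit is again $Z$, but it is reached only logarithmically. The first power correction is positive and does not depend on the mass ratio except through the polaron parameters.

In conclusion, we have extended the relation between the condensate fraction and the polaron weight to an asymptotic expansion at finite boson concentration, in three and two dimensions. The nonanalytic terms are fixed by $Z$, $a$, and $\Delta N$ at any coupling for which (i) and (ii) hold. They provide benchmarks for simulations, approximate theories, and experiments on stable mixtures. The expansion is not uniform near the stability threshold $a\to0$ or near the polaron-molecule transition, and it does not by itself account for the weak dependence on $x$ found up to $x\sim1$.

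\end{document}
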